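\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newenvironment{pf}[1][Proof]
{\par\medskip\noindent{\bf #1. }}{\hfill$\Box$\par\medskip}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large\bf
Gagliardo-Nirenberg inequalities on arbitrary open sets\\
and the spectrum of the Dirichlet Laplacian
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{
{\it Mathematics Subject Classification}: Primary 46E35; Secondary 35P15, 42B25.

{\it Keywords}: Gagliardo-Nirenberg inequality, arbitrary open sets,
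fractional Dirichlet Laplacian, endpoint estimates, eigenvalues}

\vskip3mm

\begin{center}
\begin{minipage}{125mm}
\footnotesize
{\sc Abstract. }
We determine all Gagliardo-Nirenberg inequalities between the homogeneous Sobolev
spaces of the Dirichlet Laplacian on an arbitrary open subset of $\R^d$.
All real orders and all Lebesgue exponents in $[1,\infty]$ are allowed, and no
scaling relation is assumed. The best constant is computed in terms of the
Dirichlet spectrum, up to factors independent of the open set.
One special case proves a conjecture of Farwig and Iwabuchi and decides its endpoints.
\end{minipage}
\end{center}

\section{Introduction}

This paper is about interpolation inequalities for fractional powers of the Dirichlet
Laplacian on open sets which need not be regular, bounded or of finite measure.
Such inequalities go back to Gagliardo~\cite{Gag} and Nirenberg~\cite{Nir}.
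Their range of validity in the spaces $W^{s,p}$ on standard domains was found by
Brezis and Mironescu~\cite{BM1,BM2}. For the norms
$\|(-\Delta)^{s/2}f\|_{L^p(\R^d)}$, exponents in $(1,\infty)$ were treated by
Hajaiej, Molinet, Ozawa and Wang~\cite{HMOW}, and Chen~\cite{Chen} has recently completed the
classification on $\R^d$ by including the exponents $1$ and $\infty$.
On arbitrary domains the corresponding spaces were introduced by Farwig and
Iwabuchi~\cite{FI}, following the construction of Besov spaces in~\cite{IMT}.
They proved the inequality for a part of the scale invariant indices and stated a
borderline case as a conjecture.

A general open set supports many inequalities which are false on $\R^d$.
The most delicate ones have a smaller Lebesgue exponent on the left than on the right,
because they depend on how thin the set is at infinity. For the first order embedding
$\mathcal D^{1,p}_0(\Omega)\hookrightarrow L^q(\Omega)$, $q<p$, there are criteria
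in terms of capacities, see Maz'ya~\cite{Maz}, and in terms of the torsion function, see
Bucur and Buttazzo~\cite{BB} and Brasco and Ruffini~\cite{BR}.
Franzina~\cite{Fra} extended the latter to Gagliardo seminorms of order less than one.
Leopold and Skrzypczak~\cite{LS} studied embeddings of Besov and Triebel-Lizorkin spaces
by counting the cubes contained in the domain, under a porosity assumption.
Our aim is a necessary and sufficient condition for the multiplicative inequality
which covers every choice of indices and every open set.

Let $\Omega\subset\R^d$, $d\ge1$, be open and non-empty, and write $\|\cdot\|_q$ for the
$L^q$ norm. Let $A$ be the self-adjoint operator on $L^2(\Omega)$ given by the form
$\|\nabla f\|_2^2$ on $H^1_0(\Omega)$. Its min-max values are denoted by
\[
0\le\lambda_1\le\lambda_2\le\cdots .
\]
Thus $\lambda_1$ is the bottom of the spectrum. If $A$ has compact resolvent, the
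$\lambda_n$ are its eigenvalues, and otherwise they form a bounded sequence.
Negative powers of $0$ are read as $\infty$.
Fix a non-negative $\phi_0\in C_0^\infty(\R)$ supported in $[1/2,2]$ such that the functions
$\phi_j=\phi_0(2^{-j}\cdot)$, $j\in\Z$, sum to $1$ on $(0,\infty)$.

\begin{definition}[\cite{FI,IMT}]
The space $\mathcal Z(A)$ consists of all $f$ such that, for every integer $m\ge0$,
$A^mf\in L^1(\Omega)\cap\mathcal D(A)$ and
\[
\|f\|_1+\sup_{j\in\Z}2^{m|j|}\|\phi_j(\sqrt A)f\|_1<\infty .
\]
Its dual with respect to these norms is $\mathcal Z'(A)$. For $s\in\R$ and $1\le p\le\infty$,
\[
\dot H^s_p(A):=\big\{f\in\mathcal Z'(A)\ \big|\
\|f\|_{\dot H^s_p}:=\|A^{s/2}f\|_p<\infty\big\}.
\]
\end{definition}

Different bounded functions may define the same element of $\mathcal Z'(A)$, as
constants do on $\R^d$. For $p=\infty$ we therefore take the infimum over all
representatives; see also the remark after Lemma~\ref{lem:kernel}.

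Throughout the paper,
\[
s,s_1,s_2\in\R,\qquad 1\le p,p_1,p_2\le\infty,\qquad
\theta_1,\theta_2>0,\quad\theta_1+\theta_2=1,
\]
and $\CC(\Omega)$ is the best constant in
\begin{equation}\label{GN}
\|f\|_{\dot H^s_p}\le\CC(\Omega)\,
\|f\|_{\dot H^{s_1}_{p_1}}^{\theta_1}\|f\|_{\dot H^{s_2}_{p_2}}^{\theta_2},
\qquad f\in\dot H^{s_1}_{p_1}(A)\cap\dot H^{s_2}_{p_2}(A),
\end{equation}
with $\CC(\Omega)=\infty$ if the inequality fails. Sobolev embeddings are the case
$(s_1,p_1)=(s_2,p_2)$. We put
\[
\bar s=\theta_1s_1+\theta_2s_2,\qquad
\frac1{\bar p}=\frac{\theta_1}{p_1}+\frac{\theta_2}{p_2},\qquad
\delta=\Big(\bar s-\frac d{\bar p}\Big)-\Big(s-\frac dp\Big).
\]
Unless stated otherwise, the constants $C,c>0$ and those implicit in $\simeq$ depend
only on $d$ and the indices, and not on $\Omega$.

\begin{definition}
The indices are {\em collinear} if the points $(1/p,s)$, $(1/p_1,s_1)$, $(1/p_2,s_2)$
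lie on a common line. They are {\em exceptional} if, for some $\beta\in(0,d]$,
\[
s-\frac\beta p=s_1-\frac\beta{p_1}=s_2-\frac\beta{p_2}
\qquad\text{and}\qquad
\gamma(p)>\theta_1\gamma(p_1)+\theta_2\gamma(p_2),
\]
where $\gamma(1)=0$, $\gamma(q)=1/q$ for $1<q<\infty$, and $\gamma(\infty)=1$.
\end{definition}

Two theorems together cover all indices. In the first one, at most the bottom of the
spectrum matters.

\begin{thm}\label{thm:1}
Let $p\ge\bar p$.
\begin{enumerate}
\item[(i)] If $\delta<0$, then $\CC(\Omega)=\infty$.
\item[(ii)] If $\delta>0$, then $\CC(\Omega)\simeq\lambda_1^{-\delta/2}$.
\item[(iii)] If $\delta=0$ and the indices are not exceptional, then $\CC(\Omega)\simeq1$.
\item[(iv)] If $\delta=0$ and the indices are exceptional, then $\CC(\Omega)=\infty$.
\end{enumerate}
\end{thm}

The substance of this theorem lies in (iii) and (iv). For $\Omega=\R^d$ these parts are a
reformulation of Chen's result \cite[Theorem~1.1]{Chen}. The new assertion is that no open set,
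however irregular, adds an exception to Chen's list or removes one from it.
The inequality in \cite[Theorem~1.5]{FI} is the part of (iii) where $s_1=0$, $s,s_2>0$,
$-d/p_1\ne s_2-d/p_2$, and either $s<\bar s$ or $p\ge\max\{p_1,p_2\}$.
The remark following that theorem conjectures the case $s=\bar s$ for exponents in $(1,\infty)$.
Writing out the definition of exceptional indices, we obtain the conjecture together with all endpoints.

\begin{cor}
Let $s_1=0<s_2$, $s=\bar s$ and $p=\bar p$. If $p_2>1$, then \eqref{GN} holds with a constant
independent of $\Omega$. The same is true for $p_2=1$, except when
\[
s_2\le d\Big(1-\frac1{p_1}\Big)\qquad\text{and}\qquad
\big(\,p_1<\infty\ \text{ or }\ p<2\,\big),
\]
in which case \eqref{GN} fails on every $\Omega$.
\end{cor}

The second theorem has no counterpart on $\R^d$, where all the inequalities in question are false.
Here the whole spectrum enters.

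\begin{thm}\label{thm:2}
Let $p<\bar p$ and $1/r=1/p-1/\bar p$.
\begin{enumerate}
\item[(i)] If $s>\bar s$, then $\CC(\Omega)=\infty$.
\item[(ii)] If $s=\bar s$, then $\CC(\Omega)\simeq|\Omega|^{1/r}$.
\item[(iii)] If $s<\bar s$ and the indices are not collinear, then
\[
\CC(\Omega)\simeq\sup_{n\ge1}\,n^{1/r}\lambda_n^{-\delta/2}.
\]
\item[(iv)] If $s<\bar s$ and the indices are collinear, then
\[
\CC(\Omega)\simeq\Big(\sum_{n\ge1}\lambda_n^{-r\delta/2}\Big)^{1/r}.
\]
\end{enumerate}
\end{thm}

\noindent
{\bf Remark. }
By (iv), for $p<\bar p$ and $s<\bar s$ the embedding
$\dot H^{\bar s}_{\bar p}(A)\hookrightarrow\dot H^s_p(A)$ holds exactly when $A^{-\delta/2}$ belongs
to the Schatten class of order $r$ on $L^2(\Omega)$. In (iii) the weak Schatten class takes its place.
The two theorems also show that $\CC(\Omega)\le C\,\CC(\Omega')$ whenever $\Omega\subset\Omega'$.

\vskip3mm
\noindent
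{\bf Remark. }
The difference between (iii) and (iv) is visible on the horn
\begin{equation}\label{horn}
\{(x_1,x')\in\R\times\R^{d-1}\mid x_1>1,\ |x'|<x_1^{-b}\},
\qquad d\ge2,\quad 0<b<\frac1{d-1}.
\end{equation}
For $p<\bar p$, inequality \eqref{GN} holds there if $r(\bar s-s)>1/b-d+1$ and fails if
$r(\bar s-s)<1/b-d+1$. In the case of equality it holds if and only if the indices are not
collinear. For instance, if $d=2$ and $b=1/3$, then
$\|f\|_1\le C\|f\|_2^{1/2}\|Af\|_2^{1/2}$ is true, while $\|f\|_1\le C\|A^{1/2}f\|_2$ is false.
This is verified at the end of Section~4.

\vskip3mm
We comment on the proofs and on the origin of their ingredients.
For Theorem~\ref{thm:1}~(iii) we regard the dyadic spectral pieces of $f$ as one function on
$\Z\times\R^d$ and estimate it in Lorentz spaces. Only the size of the kernels is used, since
uniform regularity up to the boundary is not available. At the exponent $1$ we use a counting
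argument for dyadic cubes which comes from the wavelet estimates of Cohen~\cite{Coh} and
Cohen, Dahmen, Daubechies and DeVore~\cite{CDDD}; Cohen's theorem is also the tool in~\cite{Chen}.
The pair of exponents $(1,\infty)$ is handled by passing through $L^2$, as in~\cite{Chen}.
The counterexamples concentrate on a point or a Cantor set, like those of \cite{BM1,Chen},
but we construct them from the heat kernel of $\Omega$.

The upper bounds in Theorem~\ref{thm:2} rest on a reverse Bernstein inequality
(Lemma~\ref{lem:count}), in which the eigenvalue counting function plays the role of the volume.
Its proof combines the IMS localization formula with an exponential weight of Agmon type.
The closest earlier results are the $L^1$ estimates for eigenfunctions by
van den Berg, Hempel and Voigt~\cite{BHV} and by Vogt~\cite{Vogt}. The comparison of
the counting function with a number of cubes is classical, see Rozenblum~\cite{Roz}.
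For the lower bounds we add up localized test functions with random signs.

Section~2 contains the kernel bounds, the Lorentz space estimates and the counting lemma.
Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~3 and~4, respectively.

\section{Preliminaries}

Functions on $\Omega$ are extended by zero, $(\cdot,\cdot)$ is the inner product of $L^2$,
and $q'$ is the exponent conjugate to $q$. We use the following known facts.
Every $L^q$ function defines an element of $\mathcal Z'(A)$, the operators $A^{a/2}$, $a\in\R$, act
continuously on $\mathcal Z(A)$ and $\mathcal Z'(A)$, and $f=\sum_{j\in\Z}\phi_j(\sqrt A)f$ in
$\mathcal Z'(A)$; see \cite[Lemmas~1.2, 2.2 and Corollary~2.5]{FI}.
The kernel $k_t$ of $e^{-tA}$ increases with $\Omega$ and satisfies (see~\cite{Dav})
\begin{equation}\label{gauss}
0\le k_t(x,y)\le(4\pi t)^{-d/2}e^{-|x-y|^2/4t}.
\end{equation}
Finally, waves propagate with finite speed: $\one_E\cos(t\sqrt A)\one_F=0$ for
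$|t|<\dist(E,F)$; see~\cite{CS}.

We fix
\[
L=2d+2,\qquad K_j(x)=2^{jd}(1+2^j|x|)^{-L}.
\]
Functions in $C_0^\infty(0,\infty)$ are extended to even functions on $\R$.
The first lemma is standard; we include the proof to show that the constants do not depend on $\Omega$.

\begin{lem}\label{lem:kernel}
Let $m\in C_0^\infty(\R)$ be even and $j\in\Z$. Then $m(2^{-j}\sqrt A)$ has an integral kernel
bounded in modulus by $CK_j(x-y)$, and
\begin{equation}\label{bern}
\|m(2^{-j}\sqrt A)\|_{L^a\to L^b}\le C2^{jd(1/a-1/b)},\qquad1\le a\le b\le\infty.
\end{equation}
For $m$ supported in a fixed interval, $C$ is bounded by a multiple of a fixed $C^k$ norm of $m$.
If $m$ is an even Schwartz function, then $m(\sqrt A)$ is bounded from $L^1$ to every $L^q$.
\end{lem}

\begin{pf}
Replacing $\Omega$ by $2^j\Omega$, we may take $j=0$. Let $\tilde m(\lambda)=e^{2\lambda^2}m(\lambda)$,
and let $\one_k$ be the indicator function of $k+[0,1)^d$, $k\in\Z^d$.
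By Fourier inversion, $\tilde m(\sqrt A)$ is the integral of $\cos(t\sqrt A)$ against a Schwartz
function of $t$. Finite propagation speed gives
$\|\one_k\tilde m(\sqrt A)\one_l\|_{L^2\to L^2}\le C(1+|k-l|)^{-L}$.
The kernel of $m(\sqrt A)=e^{-A}\tilde m(\sqrt A)e^{-A}$ is
$(\tilde m(\sqrt A)k_1(\cdot,y),k_1(\cdot,x))$. By \eqref{gauss} its modulus is at most
\[
C\sum_{k,l}(1+|x-k|)^{-L}(1+|k-l|)^{-L}(1+|l-y|)^{-L}\le CK_0(x-y).
\]
Young's inequality yields \eqref{bern}. For a Schwartz function $m$, the $C^k$ norms of
$m(2^j\cdot)\phi_0$ decay faster than any power of $2^{-j}$ as $j\to\infty$, so the last assertion
follows by dyadic decomposition.
\end{pf}

The function $\psi=1-\sum_{j\ge1}\phi_j(|\cdot|)$ is smooth, equals $1$ on $[-1,1]$ and vanishes
outside $(-2,2)$. We put
\[
\Psi_j=\psi(2^{-j-1}\sqrt A),\qquad
T_J=\sum_{|j|\le J}\phi_j(\sqrt A)=\Psi_{J-1}-\Psi_{-J-2}.
\]
These operators are uniformly bounded on each $L^q$, $1\le q\le\infty$.

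\vskip3mm
\noindent
{\bf Remark. }
Let $q<\infty$ and $\varphi\in C_0^\infty(\Omega)$. By \eqref{bern},
$\|\Psi_{-J}\varphi\|_{q'}\le C2^{-Jd/q}\|\varphi\|_1$ and
$\|\phi_j(\sqrt A)\varphi\|_{q'}\le C4^{-j}\|\Delta\varphi\|_{q'}$.
Hence $T_J\varphi\to\varphi$ in $L^{q'}$, and $T_Jg\to g$ in the sense of distributions for $g\in L^q$.
Since $T_J\varphi\in\mathcal Z(A)$, the function $T_Jg$ depends only on the class of $g$ in $\mathcal Z'(A)$.
So a class has at most one representative $g$ in $\bigcup_{q<\infty}L^q$, and
$\|g\|_\infty\le C\|\tilde g\|_\infty$ for each bounded representative $\tilde g$.
Up to a constant, we may therefore compute all norms with $g$ whenever it exists.

\vskip3mm
For $f$ as in \eqref{GN}, $f\neq0$, we write
\[
X_i=\|f\|_{\dot H^{s_i}_{p_i}},\qquad u_j=A^{s/2}\phi_j(\sqrt A)f .
\]
Then $\Psi_ju_j=u_j$. If $f\in\dot H^a_q(A)$, Lemma~\ref{lem:kernel} with
$m(\lambda)=\lambda^{s-a}\phi_0(\lambda)$ gives
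\begin{equation}\label{point}
|u_j|\le C2^{j(s-a)}K_j*|A^{a/2}f|.
\end{equation}
In particular,
\begin{equation}\label{piece}
\|u_j\|_{p_i}\le C2^{j(s-s_i)}X_i,\qquad i=1,2.
\end{equation}
Since $A^{s/2}f=\sum_ju_j$ in $\mathcal Z'(A)$, dominated convergence shows that
\begin{equation}\label{sum}
\|f\|_{\dot H^s_p}\le\Big\|\sum_{j\in\Z}|u_j|\Big\|_p\le\sum_{j\in\Z}\|u_j\|_p .
\end{equation}

Indices which are not collinear are handled by a variant of the usual splitting into low and high
frequencies, {\em cf.} \cite[Section~4]{FI}.

\begin{lem}\label{lem:noncol}
Let $p\ne\bar p$, define $\beta$ by $s-\beta/p=\bar s-\beta/\bar p$, and assume that the indices are not
collinear. Let $0<M<\infty$, and suppose that
\[
\|u_j\|_p\le C(M2^{-j\beta})^{1/p-1/q}\|u_j\|_q
\]
for all $j\in\Z$ and all $q\in[1,\infty]$ on the same side of $p$ as $\bar p$. Then
\[
\|f\|_{\dot H^s_p}\le CM^{1/p-1/\bar p}X_1^{\theta_1}X_2^{\theta_2}.
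\]
\end{lem}

\begin{pf}
Put $b_i=(s_i-\beta/p_i)-(s-\beta/p)$ and $\tilde X_i=M^{1/p-1/p_i}X_i$.
We have $\theta_1b_1+\theta_2b_2=0$, and $b_1,b_2$ do not both vanish, so $b_1\ne b_2$.
For small $|\eps|$ we may take $1/q=(\theta_1+\eps)/p_1+(\theta_2-\eps)/p_2$.
H\"older's inequality and \eqref{piece} give
\[
\|u_j\|_p\le C\tilde X_1^{\theta_1}\tilde X_2^{\theta_2}
\big(2^{j(b_2-b_1)}\tilde X_1/\tilde X_2\big)^{\eps}.
\]
Fix $|\eps|>0$ and choose the sign of $\eps$, for each $j$, so that the last factor is at most $1$.
These factors form two geometric series, and \eqref{sum} completes the proof.
\end{pf}

For collinear indices we use Lorentz spaces. Given $\beta\ne0$, let $\nu$ be the measure on
$\Z\times\R^d$ which equals $2^{j\beta}\dd x$ on $\{j\}\times\R^d$. We write
\[
\|h\|_{L^{q,1}(\nu)}=\int_0^\infty\nu(|h|>t)^{1/q}\dd t,\qquad
\|h\|_{L^{q,\infty}(\nu)}=\sup_{t>0}t\,\nu(|h|>t)^{1/q},
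\]
and $L^{\infty,\infty}=L^\infty$. Splitting the integral at a suitable $t$ gives the familiar estimate
\begin{equation}\label{lor}
\|h\|_{L^{q,1}(\nu)}\le C\|h\|_{L^{a,\infty}(\nu)}^{\vartheta}\|h\|_{L^{b,\infty}(\nu)}^{1-\vartheta},
\qquad a<q<b,\quad\frac1q=\frac\vartheta a+\frac{1-\vartheta}b .
\end{equation}
We also note that, for $1\le q<\infty$ and numbers $0\le a_j\le1$,
\begin{equation}\label{geom}
\Big(\sum_j2^{j\beta/q}a_j\Big)^q\le C\sum_j2^{j\beta}a_j .
\end{equation}
Indeed, let $B\in(0,\infty)$ be the sum on the right. In the sum on the left, the terms with
$2^{j\beta}\le B$ contribute at most $CB^{1/q}$, and the others at most $B^{1/q-1}B$.

\begin{lem}\label{lem:lorentz}
Let $\beta\ne0$, $p<\infty$ and $h(j,x)=2^{-j\beta/p}u_j(x)$.
\begin{enumerate}
\item[(i)] $\|f\|_{\dot H^s_p}\le C\|h\|_{L^{p,1}(\nu)}$.
\item[(ii)] Let $a-\beta/q=s-\beta/p$. If $1<q\le\infty$, or if $q=1$ and $\beta\notin[0,d]$, then
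$\|h\|_{L^{q,\infty}(\nu)}\le C\|f\|_{\dot H^a_q}$.
\end{enumerate}
\end{lem}

\begin{pf}
(i) We have
\[
\sum_j|u_j(x)|=\int_0^\infty\sum_j2^{j\beta/p}\one_{\{|h|>t\}}(j,x)\dd t .
\]
By \eqref{geom}, the $L^p$ norm of the integrand is at most $C\nu(|h|>t)^{1/p}$.
Now use Minkowski's inequality and \eqref{sum}.

(ii) Let $g=|A^{a/2}f|$. By \eqref{point}, $|h(j,\cdot)|\le C2^{-j\beta/q}K_j*g$, which settles $q=\infty$.
For $1<q<\infty$ we bound $K_j*g$ by a multiple of the Hardy-Littlewood maximal function $\mathcal Mg$ and get
\[
\nu(|h|>t)\le\int_{\R^d}\ \sum_{j:\,2^{j\beta}<(C\mathcal Mg(x)/t)^q}2^{j\beta}\dd x
\le Ct^{-q}\|g\|_q^q .
\]

Let $q=1$ and $\tau=d-\beta$, so that $\tau>d$ or $\tau<0$. Denote by $\mathcal F_t$ the family of dyadic
cubes $Q$ with $\int_Qg>t\,\ell(Q)^\tau$, where $\ell(Q)$ is the side length. We claim that
\begin{equation}\label{cubes}
\sum_{Q\in\mathcal F_t}\ell(Q)^\tau\le Ct^{-1}\|g\|_1 .
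\end{equation}
It is enough to treat a finite subfamily. If $\tau>d$, let $R$ run through its maximal cubes and note that
$\sum_{Q\subset R}\ell(Q)^\tau=C\ell(R)^\tau$. If $\tau<0$, let $R$ run through its minimal cubes and note that
$\sum_{Q\supset R}\ell(Q)^\tau=C\ell(R)^\tau$. In both cases the cubes $R$ are disjoint, so
$\sum_R\ell(R)^\tau\le t^{-1}\|g\|_1$, and \eqref{cubes} follows.

If $Q$ is a dyadic cube of side $2^{-j}$, then $\nu(\{j\}\times Q)=\ell(Q)^\tau$, and for $x\in Q$
\[
|h(j,x)|\le C\sum_{k\in\Z^d}(1+|k|)^{-L}\,\ell(Q)^{-\tau}\int_{Q+2^{-j}k}g .
\]
Hence $|h(j,x)|>t$ implies $Q+2^{-j}k\in\mathcal F_{t_k}$ for some $k$, where $t_k=ct(1+|k|)^{d+1}$.
For fixed $k$ the shift permutes the dyadic cubes of each size. Thus \eqref{cubes} gives
$\nu(|h|>t)\le C\sum_kt_k^{-1}\|g\|_1\le Ct^{-1}\|g\|_1$.
\end{pf}

Next we measure the part of $\Omega$ which can carry a function of frequency $2^j$.
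Fix a real $\chi\in C_0^\infty((-1,1)^d)$ whose translates $\chi_k=\chi(\cdot-k)$, $k\in\Z^d$, satisfy
$\sum_k\chi_k^2=1$, and put
\[
\Lambda=3+\Big\|\sum_k|\nabla\chi_k|^2\Big\|_\infty .
\]
For $z\in2^{-j}\Z^d$ let $Q_{j,z}=z+2^{-j}(-1,1)^d$. Let $Z_j$ be the set of those $z\in2^{-j}\Z^d$ for which
\begin{equation}\label{good}
\|\nabla v\|_2^2<\Lambda4^j\|v\|_2^2\qquad\text{for some }v\in C_0^\infty(\Omega\cap Q_{j,z}).
\end{equation}
We define, with values in $[0,\infty]$,
\[
n_j=\#Z_j,\qquad V_j=2^{-jd}n_j,\qquad
N(\lambda)=\#\{n\mid\lambda_n<\lambda\}=\operatorname{rank}\one_{[0,\lambda)}(A).
\]

\begin{lem}\label{lem:count}
The following hold for all $j\in\Z$.
\begin{enumerate}
\item[(i)] $cN(4^j)\le n_j\le2^dN(\Lambda4^j)$.
\item[(ii)] $V_j\le C|\Omega|$, and $\liminf_{i\to\infty}V_i\ge|\Omega|$.
\item[(iii)] $\|u\|_1\le CV_j^{1/2}\|u\|_2$ for all $u$ in the range of $\one_{[0,4^j)}(A)$.
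\item[(iv)] {\rm(}Reverse Bernstein inequality{\rm)} If $1\le b<a\le\infty$, then
\[
\|\Psi_j\|_{L^a\to L^b}\le CV_{j+2}^{1/b-1/a}.
\]
\end{enumerate}
\end{lem}

\begin{pf}
In (i) and (iii) we may take $j=0$ by dilation. Let $\Pi=\one_{[0,1)}(A)$ and $G=\bigcup_{z\in Z_0}Q_{0,z}$.
For $u\in H^1_0(\Omega)$ the IMS formula reads
\[
\sum_k\|\nabla(\chi_ku)\|_2^2=\|\nabla u\|_2^2+\int\sum_k|\nabla\chi_k|^2|u|^2\dd x .
\]
Its left side is at least
$\Lambda\sum_{k\notin Z_0}\|\chi_ku\|_2^2\ge\Lambda(\|u\|_2^2-\|\one_Gu\|_2^2)$. Therefore
\begin{equation}\label{ims}
3\|u\|_2^2\le\|\nabla u\|_2^2+\Lambda\|\one_Gu\|_2^2,\qquad u\in H^1_0(\Omega).
\end{equation}

(i) Split $Z_0$ into $2^d$ classes modulo $2\Z^d$. Within one class the functions in \eqref{good} have
disjoint supports, so the min-max principle gives $n_0\le2^dN(\Lambda)$.
Conversely, let $g_1,\dots,g_n$ be orthonormal in the range of $\Pi$.
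Since $\|\Pi\|_{L^2\to L^\infty}\le e\|e^{-A}\|_{L^2\to L^\infty}\le C$, we have $\sum_l|g_l|^2\le C$ almost everywhere.
By \eqref{ims}, $2\le\Lambda\|\one_Gg_l\|_2^2$. Summation over $l$ yields
\begin{equation}\label{N1}
N(1)\le C|G\cap\Omega|\le C\min\{n_0,|\Omega|\}.
\end{equation}

(ii) After dilation, \eqref{N1} gives $N(\lambda)\le C\lambda^{d/2}|\Omega|$, so $V_j\le C|\Omega|$ by (i).
Since $\|\chi\|_2=1$ and $\|\nabla\chi\|_2^2\le\Lambda-3$, every $z\in2^{-i}\Z^d$ with $Q_{i,z}\subset\Omega$
belongs to $Z_i$. This proves the second assertion.

(iii) If $n_0=0$, then $\Pi=0$ by (i), so let $1\le n_0<\infty$. For $R>0$ put
\[
\omega(x)=\exp\big(\min\{\dist(x,G),R\}\big),\qquad B=\|\omega\Pi\|_{L^2\to L^2}<\infty .
\]
Let $u=\Pi u$ and $\|u\|_2\le1$. Then $Au$ also lies in the range of $\Pi$ and $\|Au\|_2\le1$.
Hence both $\|\omega u\|_2$ and $\|\omega Au\|_2$ are at most $B$. As $\omega$ is bounded and
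$|\nabla\omega|\le\omega$, we have $\omega u,\omega^2u\in H^1_0(\Omega)$ and
\[
\|\nabla(\omega u)\|_2^2=\operatorname{Re}(\omega Au,\omega u)+\|u\nabla\omega\|_2^2\le2B^2 .
\]
Since $\omega=1$ on $G$, inequality \eqref{ims} for $\omega u$ gives $3\|\omega u\|_2^2\le2B^2+\Lambda$.
Taking the supremum over $u$, we find $B^2\le\Lambda$. We let $R\to\infty$ and conclude by the
Cauchy-Schwarz inequality that
\[
\|u\|_1\le\Lambda^{1/2}\big\|e^{-\dist(\cdot,G)}\big\|_{L^2(\R^d)}\le Cn_0^{1/2}.
\]

(iv) Assume $V_{j+2}<\infty$ and let now $\Pi=\one_{[0,4^{j+2})}(A)$, so that $\Psi_j=\Pi\Psi_j\Pi$.
By (iii) and duality, $\|\Pi g\|_2\le CV_{j+2}^{1/2}\|g\|_\infty$ for $g\in L^2\cap L^\infty$.
A second application of (iii) gives $\|\Psi_jg\|_1\le CV_{j+2}\|g\|_\infty$.
The kernel bound and Fatou's lemma extend this to all $g\in L^\infty$.
Riesz-Thorin interpolation with the bounds $\|\Psi_j\|_{L^q\to L^q}\le C$, $1\le q\le\infty$, proves (iv).
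\end{pf}

Each point of $Z_j$ carries a test function localized in both space and frequency.

\begin{lem}\label{lem:packet}
For $j\in\Z$ and $z\in Z_j$ there is $w_{j,z}\in\mathcal Z(A)$ such that, for each $a\in\R$,
\[
|A^{a/2}w_{j,z}(x)|\le C2^{ja}(1+2^j|x-z|)^{-L},\qquad
(A^{a/2}w_{j,z},w_{j,z})\ge c2^{j(a-d)},
\]
with constants depending only on $d$ and $a$.
\end{lem}

\begin{pf}
By dilation let $j=0$. Take $v$ as in \eqref{good} with $\|v\|_2=1$, so that $\|v\|_1\le2^{d/2}$.
We have $\|\one_{[4\Lambda,\infty)}(A)v\|_2\le1/2$. By \eqref{gauss},
\[
\|\one_{[0,\eps]}(A)v\|_2\le e\|e^{-A/\eps}v\|_2\le C\eps^{d/4}\le\tfrac12
\]
for a small $\eps$ depending only on $d$. So the spectral measure of $v$ gives mass at least $1/2$ to
$[\eps,4\Lambda]$. Fix a real $\eta\in C_0^\infty(0,\infty)$ equal to $1$ on $[\sqrt\eps,2\sqrt\Lambda]$ and put
$w_{0,z}=\eta(\sqrt A)v$. The lower bound follows from the spectral theorem. The pointwise bound and the
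membership in $\mathcal Z(A)$ follow from Lemma~\ref{lem:kernel}.
\end{pf}

For a finite set $F_j\subset Z_j$ we shall use the function
\begin{equation}\label{omega}
\omega_j(x)=\sum_{z\in F_j}(1+2^j|x-z|)^{-L},\qquad
\|\omega_j\|_\infty\le C,\quad\|\omega_j\|_1\le C2^{-jd}\,\#F_j .
\end{equation}

\begin{lem}\label{lem:lower}
For all indices, all $j\in\Z$ and all integers $1\le n\le n_j$,
\[
\CC(\Omega)\ge c\,2^{-j\delta}n^{1/p-1/\bar p}.
\]
\end{lem}

\begin{pf}
Take $F_j\subset Z_j$ with $n$ points and $f=\sum_{z\in F_j}\eps_zw_{j,z}$, where $\eps_z=\pm1$.
By Lemma~\ref{lem:packet} and \eqref{omega},
\[
\|A^{a/2}f\|_q\le C2^{ja}(2^{-jd}n)^{1/q},\qquad a\in\R,\quad1\le q\le\infty.
\]
When we average $(A^{s/2}f,f)$ over all signs, the off-diagonal terms cancel.
So $(A^{s/2}f,f)\ge c2^{js}2^{-jd}n$ for some choice of signs. Dividing by $\|f\|_{p'}$, we get
$\|A^{s/2}f\|_p\ge c2^{js}(2^{-jd}n)^{1/p}$. It remains to insert $f$ into \eqref{GN}.
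\end{pf}

\section{Proof of Theorem~\ref{thm:1}}

\begin{pf}[Proof of (i) and (ii)]
By Lemma~\ref{lem:count}~(i), $n_j\ge1$ whenever $4^j>\lambda_1$. Lemma~\ref{lem:lower} with $n=1$ gives
\[
\CC(\Omega)\ge c\sup\{2^{-j\delta}\mid4^j>\lambda_1\}.
\]
This proves (i) and the lower bounds in (ii) and (iii). On the other hand, \eqref{bern} for $\Psi_j$,
H\"older's inequality and \eqref{piece} imply
\[
\|u_j\|_p\le C2^{jd(1/\bar p-1/p)}\|u_j\|_{\bar p}\le C2^{-j\delta}X_1^{\theta_1}X_2^{\theta_2}.
\]
Since $u_j=0$ for $4^{j+1}\le\lambda_1$, the upper bound in (ii) follows from \eqref{sum}.
\end{pf}

\begin{pf}[Proof of (iii)]
Only the upper bound remains. By symmetry let $p_1\le p_2$. Whenever the three points of indices lie on a
line of slope $\beta$, we write
\[
Y_q=\|f\|_{\dot H^{s+\beta(1/q-1/p)}_q},
\]
so that the claim is $Y_p\le CY_{p_1}^{\theta_1}Y_{p_2}^{\theta_2}$. If $p_1=1$ and $p_2=\infty$, then
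\begin{equation}\label{L2}
Y_2^2\le CY_1Y_\infty .
\end{equation}
Indeed, $T_Jf$ is an $L^2$ function with compact spectrum in $(0,\infty)$, and
\[
\|A^{(s_1+s_2)/4}T_Jf\|_2^2=(T_JA^{s_1/2}f,T_JA^{s_2/2}f)\le CX_1X_2 .
\]
As $T_Jf\to f$ in $\mathcal Z'(A)$, weak compactness in $L^2$ gives \eqref{L2}.

\vskip3mm\noindent
\underline{Case 1: $p=\bar p$}.
Here $s=\bar s$. If $s_1=s_2$, the claim is H\"older's inequality. If $p_1=p_2$ and $s_1\ne s_2$, then
\eqref{piece} and \eqref{sum} give
\[
\|f\|_{\dot H^s_p}\le C\sum_j\min_{i=1,2}2^{j(s-s_i)}X_i\le CX_1^{\theta_1}X_2^{\theta_2}.
\]
Otherwise $p_1<p<p_2$, and the three points lie on a line of slope $\beta\ne0$.
If $p_1>1$ or $\beta\notin(0,d]$, then Lemma~\ref{lem:lorentz} and \eqref{lor} yield
\[
\|f\|_{\dot H^s_p}\le C\|h\|_{L^{p_1,\infty}(\nu)}^{\theta_1}\|h\|_{L^{p_2,\infty}(\nu)}^{\theta_2}
\le CX_1^{\theta_1}X_2^{\theta_2}.
\]
Finally, let $p_1=1$ and $0<\beta\le d$. Since the indices are not exceptional,
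$\theta_1+\theta_2/p_2\le\theta_2\gamma(p_2)$, which means $p_2=\infty$ and $\theta_1\le1/2$.
For $\theta_1=1/2$ the claim is \eqref{L2}. For $\theta_1<1/2$ we use the result just proved, with the
exponents $2$ and $\infty$, and then \eqref{L2}:
\[
Y_p\le CY_2^{2\theta_1}Y_\infty^{1-2\theta_1}\le CY_1^{\theta_1}Y_\infty^{\theta_2}.
\]

\vskip3mm\noindent
\underline{Case 2: $p>\bar p$, indices not collinear}.
By \eqref{bern}, Lemma~\ref{lem:noncol} applies with $\beta=d$ and $M=1$.

\vskip3mm\noindent
\underline{Case 3: $p>\bar p$, indices collinear}.
The line contains $(1/\bar p,\bar s)$, so its slope is $d$. Hence
\begin{equation}\label{nonexc}
\gamma(p)\le\theta_1\gamma(p_1)+\theta_2\gamma(p_2).
\end{equation}
We have $p>1$, so \eqref{nonexc} excludes $p_2=1$. It also excludes $p=\infty$, which would force
$p_1=p_2=\bar p=\infty$. Thus $1<p<\infty$ and $p_2>1$.

Let $U=\sum_j|u_j|$, $1\le q<p$ and $\alpha=d(1/q-1/p)\in(0,d)$.
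Since $\sum_j2^{-j\alpha}K_j(x)\le C|x|^{\alpha-d}$, estimate \eqref{point} shows that
$U\le C|\cdot|^{\alpha-d}*|A^{(s+\alpha)/2}f|$ when $Y_q<\infty$.
Convolution with $|x|^{\alpha-d}$ maps $L^q(\R^d)$ to the Lorentz space $L^{p,q}(\R^d)$ if $q>1$, and to
$L^{p,\infty}(\R^d)$ if $q=1$; see \cite{ON} and \cite[Chapter~V]{St}. Therefore
\begin{equation}\label{sob}
\|U\|_{L^{p,\infty}}\le CY_1,\qquad Y_p\le\|U\|_p\le C\|U\|_{L^{p,q}}\le CY_q\quad(1<q<p).
\end{equation}

If $p_1>1$, or if $p_1=1$, $p_2=\infty$ and $\theta_1\le1/2$, then $\bar p>1$, and \eqref{sob} and Case~1 give
$Y_p\le CY_{\bar p}\le CY_{p_1}^{\theta_1}Y_{p_2}^{\theta_2}$.

If $p_1=1$ and $p_2<\infty$, then \eqref{nonexc} says that $p\ge p_2/\theta_2>p_2$. By \eqref{sob},
\begin{equation}\label{oneq}
Y_p\le C\|U\|_{L^{p,p_2/\theta_2}}
\le C\|U\|_{L^{p,\infty}}^{\theta_1}\|U\|_{L^{p,p_2}}^{\theta_2}
\le CY_1^{\theta_1}Y_{p_2}^{\theta_2}.
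\end{equation}

There remains $p_1=1$, $p_2=\infty$, $\theta_2<1/2$. Now \eqref{nonexc} says that $p\ge1/\theta_2$.
So \eqref{oneq} applies with $(p_2,\theta_2)$ replaced by $(2,2\theta_2)$, and \eqref{L2} gives
\[
Y_p\le CY_1^{1-2\theta_2}Y_2^{2\theta_2}\le CY_1^{\theta_1}Y_\infty^{\theta_2}.
\]
\end{pf}

The next lemma explains the function $\gamma$. In this lemma and its proof, constants may depend on $\Omega$.

\begin{lem}\label{lem:log}
Let $0<\beta\le d$. There are $g_\eps\in\mathcal Z(A)$, $0<\eps<1$, such that $\|g_\eps\|_1\le C$ and,
for each $1<q\le\infty$ and all sufficiently small $\eps$,
\[
\|A^{-\beta/(2q')}g_\eps\|_q\simeq|\log\eps|^{\gamma(q)}.
\]
\end{lem}

\begin{pf}
Choose a compact set $E\subset\Omega$ and a finite measure $\mu$ on $E$ with
$\mu(B(y,t))\simeq t^{d-\beta}$ for $y\in E$ and $0<t\le1$. If $\beta=d$, we take a point mass.
If $\beta<d$, we take a small copy of the product of $d$ self-similar Cantor sets of dimension $1-\beta/d$
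with its natural measure. Put $\rho(x)=\dist(x,E)$. Then $\mu(B(x,t))\le Ct^{d-\beta}$ for all $x$ and $t$.
A maximal $t$-separated subset of $E$ has $\simeq t^{\beta-d}$ points, so
\begin{equation}\label{tube}
|\{x\in\R^d\mid\rho(x)<t\}|\simeq t^\beta,\qquad0<t\le1 .
\end{equation}

Let $H_t(x)=\int k_t(x,y)\dd\mu(y)$, and fix $t_0\in(0,1)$ with $3\sqrt{t_0}<\dist(E,\R^d\setminus\Omega)$. Then
\begin{equation}\label{H}
H_t\le Ct^{-\beta/2}e^{-\rho^2/8t},\qquad
H_t(x)\ge ct^{-\beta/2}\quad\text{if }\rho(x)^2\le t\le t_0 .
\end{equation}
The upper bound follows from \eqref{gauss} and $\int e^{-|x-y|^2/8t}\dd\mu(y)\le Ct^{(d-\beta)/2}$.
For the lower bound, let $y\in E$ and $|x-y|\le2\sqrt t$. Comparison with the Dirichlet heat kernel of the ball
$B(y,3\sqrt t)\subset\Omega$ and scaling give $k_t(x,y)\ge ct^{-d/2}$. The set of these $y$ has
$\mu$-measure at least $ct^{(d-\beta)/2}$.

We define $g_\eps=(1-\psi(\sqrt A))H_\eps$. Since $\|H_\eps\|_1\le\mu(E)$, we have $\|g_\eps\|_1\le C$.
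Since $H_\eps=e^{-\eps A/2}H_{\eps/2}$ with $H_{\eps/2}\in L^1\cap L^2$, Lemma~\ref{lem:kernel} shows that
$g_\eps\in\mathcal Z(A)$. Let $q>1$ and $a=\beta/(2q')>0$. The even function
\[
m(\lambda)=\Gamma(a)(1-\psi(\lambda))|\lambda|^{-2a}-\int_0^1t^{a-1}e^{-t\lambda^2}\dd t
\]
is smooth and equals $\int_1^\infty t^{a-1}e^{-t\lambda^2}\dd t$ for $|\lambda|\ge2$, so it is a Schwartz function. We have
\[
\Gamma(a)A^{-a}g_\eps=U_\eps+m(\sqrt A)H_\eps,\qquad U_\eps=\int_0^1t^{a-1}H_{t+\eps}\dd t,
\]
and $\|m(\sqrt A)H_\eps\|_q\le C$ by Lemma~\ref{lem:kernel}. It remains to estimate $U_\eps$.

If $q=\infty$, then $a=\beta/2$. By \eqref{H},
$U_\eps\le C\int_0^1t^{a-1}(t+\eps)^{-a}\dd t\le C|\log\eps|$ everywhere, and
$U_\eps\ge c\int_\eps^{t_0/2}t^{-1}\dd t\ge c|\log\eps|$ on the open set $\{\rho^2<\eps\}$.

If $q<\infty$, then $a-\beta/2=-\beta/(2q)<0$. Put $D=\rho^2+\eps$. For $t\le1$, \eqref{H} gives
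$H_{t+\eps}\le C(t+D)^{-\beta/2}e^{-\rho^2/32}$. Hence
\[
U_\eps\le CD^{-\beta/(2q)}e^{-\rho^2/32},\qquad
U_\eps\ge cD^{-\beta/(2q)}\quad\text{where }D\le t_0/3,
\]
the second estimate by integrating over $D<t<2D$. By \eqref{tube},
$\int_{\{\rho<\rho_0\}}D^{-\beta/2}\dd x\simeq|\log\eps|$ as $\eps\to0$ for each fixed $\rho_0\in(0,1]$,
while $\{\rho\ge1\}$ contributes a bounded amount to $\|U_\eps\|_q^q$. Thus $\|U_\eps\|_q^q\simeq|\log\eps|$.
\end{pf}

\begin{pf}[Proof of (iv)]
Let $\beta$ be as in the definition of exceptional indices. Since $\gamma(p)>0$, we have $p>1$.
The function $f=A^{-(s+\beta/p')/2}g_\eps$ satisfies $A^{s/2}f=A^{-\beta/(2p')}g_\eps$ and
$A^{s_i/2}f=A^{-\beta/(2p_i')}g_\eps$. By Lemma~\ref{lem:log},
\[
\CC(\Omega)\ge c_\Omega|\log\eps|^{\gamma(p)-\theta_1\gamma(p_1)-\theta_2\gamma(p_2)}\to\infty
\qquad\text{as }\eps\to0 .
\]
\end{pf}

\section{Proof of Theorem~\ref{thm:2}}

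We put $\kappa=r(\bar s-s)$, so that $d+\kappa=r\delta$ and $s+\kappa/p=\bar s+\kappa/\bar p$, and we define
\[
W=\sup_{j\in\Z}2^{-j\kappa}V_j,\qquad S=\sum_{j\in\Z}2^{-j\kappa}V_j .
\]
By Lemma~\ref{lem:count}~(ii), $W=\infty$ if $\kappa<0$, and $W\simeq|\Omega|$ if $\kappa=0$.
If $\kappa>0$, Lemma~\ref{lem:count}~(i) gives
\begin{equation}\label{WS}
\begin{split}
W&\simeq\sup_{\lambda>0}\lambda^{-r\delta/2}N(\lambda)=\sup_{n\ge1}n\lambda_n^{-r\delta/2},\\
S&\simeq\sum_{n\ge1}\ \sum_{j:\,4^j>\lambda_n}2^{-jr\delta}\simeq\sum_{n\ge1}\lambda_n^{-r\delta/2}.
\end{split}
\end{equation}

\begin{pf}[Proof of (i), (ii) and (iii)]
Lemma~\ref{lem:lower} yields $\CC(\Omega)\ge cW^{1/r}$. This proves (i) and the lower bounds in (ii) and (iii).
Suppose that $W<\infty$. Since $u_j=\Psi_ju_j$, Lemma~\ref{lem:count}~(iv) gives
\[
\|u_j\|_p\le C(W2^{j\kappa})^{1/p-1/q}\|u_j\|_q,\qquad p<q\le\infty .
\]
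If the indices are not collinear, Lemma~\ref{lem:noncol} with $\beta=-\kappa$ and $M=W$ shows that
$\CC(\Omega)\le CW^{1/r}$. If they are collinear and $\kappa=0$, then $s_1=s_2=s$, and the upper bound in (ii)
is H\"older's inequality.
\end{pf}

In (iv) we have $\kappa>0$, and collinearity means that
\begin{equation}\label{line}
s+\frac\kappa p=s_1+\frac\kappa{p_1}=s_2+\frac\kappa{p_2}.
\end{equation}
By \eqref{WS} we must show that $\CC(\Omega)\simeq S^{1/r}$.

\begin{pf}[Proof of (iv), upper bound]
Let $S<\infty$, and take $\nu$ and $h$ as in Lemma~\ref{lem:lorentz} with $\beta=-\kappa$.
Since $\beta<0$, part (ii) of that lemma applies to all exponents, including $1$. By \eqref{line},
\begin{equation}\label{X}
X:=\|h\|_{L^{\bar p,\infty}(\nu)}
\le\|h\|_{L^{p_1,\infty}(\nu)}^{\theta_1}\|h\|_{L^{p_2,\infty}(\nu)}^{\theta_2}
\le CX_1^{\theta_1}X_2^{\theta_2}.
\end{equation}
For a function $g$ on $\Z\times\Omega$ put $(\Psi g)(j,\cdot)=\Psi_jg(j,\cdot)$. Then $\Psi h=h$.
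Lemma~\ref{lem:count}~(iv), or \eqref{bern} when $a=b$, and H\"older's inequality for the sum over $j$
with weights $2^{-j\kappa}$ give
\begin{equation}\label{Psi}
\|\Psi g\|_{L^b(\nu)}\le CS^{1/b-1/a}\|g\|_{L^a(\nu)},\qquad1\le b\le a\le\infty .
\end{equation}
Fix $a\in(p,\bar p)$ and write $h=h'+h''$, where $h''$ is the restriction of $h$ to the set
$\{|h|\le XS^{-1/\bar p}\}$. Integration of the weak type bound shows that
\[
\|h'\|_{L^a(\nu)}\le CXS^{1/a-1/\bar p},\qquad\|h''\|_{L^\infty(\nu)}\le XS^{-1/\bar p};
\]
if $\bar p=\infty$, then simply $h'=0$. Applying \eqref{Psi} to both terms of $h=\Psi h'+\Psi h''$, we obtain
\[
\|h\|_{L^b(\nu)}\le CXS^{1/b-1/\bar p},\qquad1\le b\le a .
\]
It follows that $\|h\|_{L^{p,1}(\nu)}\le CXS^{1/r}$. For $p=1$ this is the case $b=1$, and for $p>1$ we use
\eqref{lor} between the exponents $1$ and $a$. Lemma~\ref{lem:lorentz}~(i) and \eqref{X} now give
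$\CC(\Omega)\le CS^{1/r}$.
\end{pf}

\begin{pf}[Proof of (iv), lower bound]
We superpose test functions of many frequencies. Give the pair $(j,z)$, $z\in Z_j$, the weight
$2^{-j(d+\kappa)}$. The total weight of all pairs is $S$. Let $F^0$ be any finite non-empty set of pairs.

To control $L^\infty$ norms, we first select a well separated subset $F\subset F^0$. Let $\alpha=\kappa/(2d)$.
Among the pairs not yet selected or discarded, select one, say $(j,z)$, with the smallest $j$, and discard all
remaining pairs $(i,y)$ with
\[
i>j,\qquad|y-z|\le2^{-j}2^{\alpha(i-j)}.
\]
Repeat this until $F^0$ is exhausted. The weight discarded together with $(j,z)$ is at most
\[
C\sum_{i>j}2^{(1+\alpha)d(i-j)}2^{-i(d+\kappa)}\le C2^{-j(d+\kappa)}.
\]
Hence the weight $\Sigma$ of the selected set $F$ is at least $c$ times the weight of $F^0$.

Let $F_j=\{z\mid(j,z)\in F\}$ and let $\omega_j$ be as in \eqref{omega}. We claim that
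\begin{equation}\label{overlap}
\Big\|\sum_j2^{-j\kappa/q}\omega_j\Big\|_q\le C\Sigma^{1/q},\qquad1\le q\le\infty .
\end{equation}
For $q<\infty$ this follows from \eqref{geom} and \eqref{omega}. For $q=\infty$, fix $x$ and put
$D_j=2^j\dist(x,F_j)$ for those $j$ with $F_j\ne\emptyset$. Since $L-1>d$, we have
$\omega_j(x)\le C(1+D_j)^{-1}$. For $i>j$ the selection guarantees that
\[
2^{-j}2^{\alpha(i-j)}\le\dist(F_i,F_j)\le2^{-j}(D_i+D_j).
\]
If $D_j$ is smallest at $j=j_0$, we conclude that $D_j\ge2^{\alpha|j-j_0|-1}$ for $j\ne j_0$.
Thus $\sum_j\omega_j(x)\le C$, and \eqref{overlap} is proved.

For signs $\eps_{j,z}=\pm1$ let
\[
f=\sum_{(j,z)\in F}\eps_{j,z}2^{-j(s+\kappa/p)}w_{j,z},\qquad
g=\sum_{(j,z)\in F}\eps_{j,z}2^{-j\kappa/p'}w_{j,z}.
\]
Lemma~\ref{lem:packet}, \eqref{line} and \eqref{overlap} give $X_i\le C\Sigma^{1/p_i}$ and
$\|g\|_{p'}\le C\Sigma^{1/p'}$ for every choice of signs. The average of $(A^{s/2}f,g)$ over all choices equals
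\[
\sum_{(j,z)\in F}2^{-j(s+\kappa)}(A^{s/2}w_{j,z},w_{j,z})\ge c\Sigma .
\]
For some choice we therefore have $\|A^{s/2}f\|_p\ge c\Sigma^{1/p}$, and \eqref{GN} implies
$\CC(\Omega)\ge c\Sigma^{1/r}$. Taking the supremum over $F^0$, we obtain $\CC(\Omega)\ge cS^{1/r}$,
whether or not $S$ is finite.
\end{pf}

\noindent
{\bf Remark. }
Let $\Omega$ be the horn \eqref{horn} and $\kappa_0=1/b-d+1>0$. By the Poincar\'e inequality in $x'$,
a cube $Q_{j,z}$ with $z\in Z_j$ must meet $\Omega\cap\{x_1\le C2^{j/b}\}$. Conversely, $z\in Z_j$ whenever
$Q_{j,z}\subset\Omega$. Hence every $V_j$ is finite, $V_j=0$ for all sufficiently negative $j$, and
$V_j\simeq2^{j\kappa_0}$ for large $j$, with constants depending on $b$. So $W<\infty$ exactly when
$\kappa\ge\kappa_0$, and $S<\infty$ exactly when $\kappa>\kappa_0$, as claimed in the introduction.

\end{document}
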